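\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bs}{\backslash}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cH}{\mathcal H}
\newcommand{\W}{\mathcal W}

\title[On the Petersson norm of Gan-Gurevich lifts]{On the Petersson norm of Gan-Gurevich lifts\\ on the exceptional group of type $G_2$}
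\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F_f$ be the Gan-Gurevich lift of a level one eigenform $f$ of weight $2k$, and let $h$ be the corresponding form of weight $k+\frac12$. We prove that $\la F_f,F_f\ra/\la h,h\ra$ equals $L(\frac32,\Sym^3\pi_f)/L(\frac12,\pi_f)$ up to a positive constant depending only on $k$. This gives a Kohnen-Zagier formula on $G_2$ for the reducible cubic algebras. It also shows that Gross' conjecture, in the form stated by Kim and Yamauchi, must be corrected by a symmetric cube $L$-value.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two basic invariants of a lifting of modular forms are its Fourier coefficients and its Petersson norm. For the Shimura correspondence, the formula of Kohnen and Zagier \cite{KZ} expresses their ratio by a central $L$-value. Gross predicted a similar formula for the lifting from $\mathrm{PGL}_2$ to the split group $G_2$, with cubic algebras in place of quadratic ones. In this paper we determine the Petersson norm of this lifting.

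We first fix the notation. Let $k\ge6$ be even. For a normalized eigenform $f\in S_{2k}(\SL_2(\Z))$, let $\pi=\pi_f$ be its automorphic representation. Our $L$-functions have no archimedean factor and have center $\frac12$. Let $\cH_k$ be the set of $f$ with $L(\frac12,\pi)\ne0$. For $f\in\cH_k$, let $h=\sum c(n)q^n$ be the corresponding eigenform of weight $k+\frac12$ in Kohnen's plus space, normalized by $c(1)=1$.

For $f\in\cH_k$, Gan and Gurevich \cite{GG} constructed a cuspidal representation $\Pi^G$ of $G_2$ as a theta lift from $\mathrm{PGSp}_6$. Its standard parameter is
$$\psi_f=\Sym^2\pi\boxplus\pi|\cdot|^{\frac12}\boxplus\pi|\cdot|^{-\frac12}.$$
By Kim and Yamauchi \cite[Appendix A]{KY}, $\Pi^G$ is irreducible and of level one, and its archimedean component is the quaternionic discrete series $D_k$. So it contains a quaternionic cusp form $F_f$ of weight $k$ and level one, unique up to a scalar. The Fourier coefficients $a_F(A)$ of such a form are indexed by totally real cubic rings $A$ \cite{GGS}. For maximal $A$, let $D_A$ be the discriminant, and define $\rho_A$ by $\zeta_A(s)=\zeta(s)L(s,\rho_A)$. In view of \cite[Remark 1.2]{KY}, Conjecture 1.4\,b) of \cite{KY} reads as follows.

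\begin{conj}\label{conj}
With an explicit constant $\gamma_k$ depending only on $k$, one has for all maximal $A$
$$\frac{a_{F_f}(A)^2}{\la F_f,F_f\ra}=\gamma_k\,\frac{D_A^{k-\frac12}L(\frac12,\pi\otimes\rho_A)}{\la f,f\ra}.$$
\end{conj}

Let $D$ be $1$ or a positive fundamental discriminant, and let $\mathcal O_D$ be the quadratic ring of discriminant $D$. Put $a_F(D)=a_F(\Z\times\mathcal O_D)$. The main theorem of \cite{KY} (Theorem 1.5 there) relates $a_{F_f}(D)$ to $c(D)$ through an undetermined constant. Its authors observe that a relation between $\la F_f,F_f\ra$ and $\la f,f\ra$ is what is missing for the conjecture. Our main result supplies this relation.

\begin{thm}\label{main}
There is a constant $C_k>0$, depending only on $k$ and the choice of measures, such that the following holds for every $f\in\cH_k$. One can normalize $F_f$ so that $a_{F_f}(D)=c(D)$ for all $D$ as above, and then
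$$\frac{\la F_f,F_f\ra}{\la h,h\ra}=C_k\,\frac{L(\frac32,\Sym^3\pi)}{L(\frac12,\pi)}.$$
\end{thm}

\begin{cor}\label{cor}
\begin{enumerate}
\item For $f\in\cH_k$ and $A=\Z\times\mathcal O_D$, with $F_f$ normalized as above,
\begin{equation}\label{KZG}
\frac{a_{F_f}(A)^2}{\la F_f,F_f\ra}=C_k'\,\frac{D_A^{k-\frac12}L(\frac12,\pi\otimes\rho_A)}{\la f,f\ra\,L(\frac32,\Sym^3\pi)},
\end{equation}
where $C'_k>0$ depends only on $k$.
\item Conjecture \ref{conj} is false for all large even $k$, whatever the value of $\gamma_k$. More precisely, take $A=\Z^3$ and form the quotient of its two sides. The ratio of the largest to the smallest value of this quotient on $\cH_k$ tends to $(\zeta(\frac32)^2/\zeta(3))^4>1000$ as $k\to\infty$.
\end{enumerate}
\end{cor}

\begin{remark}
The condition $L(\frac12,\pi)\neq0$ is the one under which $F_f$ is constructed. According to a recent preprint of Jin \cite{Jin}, it holds for every $f$ when $k$ is even. We do not use this. Like \cite[Appendix A]{KY}, we use Arthur's classification for $\Sp_6$.
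\end{remark}

\begin{remark}
The complete statement would be \eqref{KZG} for all maximal $A$, with $C_k'$ evaluated. We fall short of it in two ways: $C_k$ is a ratio of archimedean integrals which we do not compute, and we do not treat cubic fields. Part (2) does not contradict the proportionality of $a_{F_f}(A)^2$ and $D_A^{k-1/2}L(\frac12,\pi\otimes\rho_A)$ for fixed $f$, which is the form of Gross' conjecture in \cite{BHLS}. Since $a_{F_f}(\Z^3)\ne0$, that proportionality and Theorem \ref{main} together imply \eqref{KZG} for all maximal $A$.
\end{remark}

Before \cite{KY}, Pollack \cite{Po2} had computed $a_{F_f}(D)$ for $f=\Delta$. Baki\'c, Horawa, Li-Huerta and Sweeting \cite{BHLS} proved a proportionality formula for dihedral forms, which have higher level. These results do not involve $\la F_f,F_f\ra$. Ge \cite{Ge} related the norm of a generic cusp form on $G_2$ to its Whittaker coefficient, but $F_f$ is not generic.

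The proof passes through $\Sp_6$. We realize the forms of parameter $\psi_f$ there as Miyawaki lifts in the sense of Ikeda \cite{Ik06}, with a residual representation of $\Sp_8$ as the kernel. This gives a closed formula for their Fourier coefficients of type $(4\,2)$. From it we evaluate two Rankin-Selberg integrals at every prime, including $2$. The first gives the norm, in the shape conjectured in \cite{Ik06}, and produces the symmetric cube. It rests on a descent identity of the kind studied in \cite{GJS,Liu}. The second is the integral of \cite{GG} and Pollack-Shah \cite{PS}, and gives the period over $\SL_2^3$. We then compute one Fourier coefficient of the exceptional theta lift in each direction, following \cite{GRS,GrS,GG,CLJ}, and use that the two lifts are adjoint. Ge uses the same adjunction for Whittaker coefficients.

Section 2 contains preliminaries. Sections 3 and 4 treat the residual representations and the Miyawaki lifts. The two integrals are computed in Sections 5 and 6, and the theta lifts in Section 7. Theorem \ref{main} is proved in Section 8 and Corollary \ref{cor} in Section 9.

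\section{Preliminaries}

\subsection{Conventions}
We fix $k$, and $f$ runs over $\cH_k$. A number, function or map is called \emph{universal} if it depends only on $k$ and on the archimedean vectors in question, and not on $f$.

Automorphic forms have level one and are viewed as functions on real groups. Vectors are $K$-finite, and our maps extend continuously to smooth vectors by the Casselman-Wallach theorem. In a unipotent group the integral points have covolume one. All Fourier expansions below converge absolutely with moderate growth, so they may be unfolded against cusp forms. We write $e(x)=\exp(2\pi\sqrt{-1}x)$.

Write $L(s,\pi)=\sum\lambda(n)n^{-s}$ and $\tilde c(n)=c(n)n^{\frac14-\frac k2}$. At a given prime $p$, let $\pi_p=\pi(\mu_p,\mu_p^{-1})$ and put
$$\alpha=\mu_p(p),\quad\rho=p^{-\frac12},\quad\lambda_n=\lambda(p^n),\quad P(t)=(1-\alpha t)(1-\alpha^{-1}t),$$
with $\lambda_n=0$ for $n<0$. The Shimura correspondence gives
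\begin{equation}\label{shim}
C(t):=\sum_{n\ge0}\tilde c(p^{2n})t^n=(1-\rho t)/P(t).
\end{equation}
We say that a function \emph{has parameter $\psi_f$} if, for almost all $p$, it is a Hecke eigenfunction whose standard Satake parameter is that of $\psi_f$. Note that $\Sym^2\pi$ is cuspidal, since $f$ has level one.

\subsection{Quaternionic modular forms}
Let $MN\subset G_2$ be the Heisenberg parabolic subgroup. Here $M\simeq\GL_2$, and the modulus character is $|\det|^3$. The characters $\psi_w$ of $N(\Z)\bs N(\R)$ are indexed by integral binary cubic forms $w$. We identify a modular form of weight $k$ with the image of a fixed highest weight vector in the minimal $K$-type $\mathbb V_k=\Sym^{2k}\boxtimes1$ of $D_k$. By \cite{GGS,Po1}, the $\psi_w$-coefficient of a cusp form $F$ is $a_F(w)\W_w$. For $w$ of positive discriminant, $\W_w$ is a non-zero universal real analytic function, and
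\begin{equation}\label{Wscale}
\W_w(g)=|\det m|^{-k-1}\W_{w'}(mg)\quad\text{if }\psi_w=\psi_{w'}\circ\mathrm{Ad}(m),\ m\in M(\R).
\end{equation}
Let $\cQ_f$ be the space of cusp forms of weight $k$ with parameter $\psi_f$.

\begin{lem}\label{quat}
Let $F$ be an automorphic form on $G_2$ with parameter $\psi_f$ and with the infinitesimal character of $D_k$. If $F$ is a highest weight vector of type $\mathbb V_k$, then $F\in\cQ_f$.
\end{lem}
\begin{proof}
Suppose $F$ is not cuspidal. By the theorem of Jacquet and Shalika on isobaric sums, it then has a constant term lying in a twist of $\pi$ on the long root Levi subgroup. The group $\mathrm{SO}(2)$ in that Levi acts on $\mathbb V_k$ with weights in $[-k,k]$, because non-proportional long roots pair to $\pm1$. The weights of $\pi_\infty$ have absolute value at least $2k$. This is a contradiction. So $F$ is cuspidal and generates a unitary module, and each irreducible summand is $D_k$ by \cite[Proposition 6.1]{VZ}.
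\end{proof}

\subsection{Symplectic groups}
Let $e_i,f_i$ be the standard symplectic basis for $\Sp_{2n}$, and let $V_i=\la e_i,f_i\ra$. Let $P_j$ be the stabilizer of $\la e_1,\dots,e_j\ra$, with unipotent radical $U_j$. For a vector $y$, let $t_y(x)$ be the transvection along $y$.

The characters $\psi_u$ of $U_1$ are indexed, linearly and equivariantly, by $u\in V_1^\perp$. We normalize $\psi_{e_2}$ to be $e(x)$ on the root element $e_2\mapsto e_2+xe_1$. Put $Y=\la e_2,\dots,e_n\ra$, and let $N_Y$ be generated by the $t_y$ with $y\in Y$. Its characters are $t_y(x)\mapsto e(xT(y))$, for quadratic forms $T$ on $Y$.

We write $\Phi_u$ for the coefficient of $\Phi$ along $U_1$. For $u\in Y$ we write $\Phi_{u,T}$ for the coefficient along $U_1N_Y$. It vanishes unless $u$ and $T$ are integral. We say that $m=(m_1,m_Y)\in\GL(\R e_1)\times\GL(Y_\R)$ \emph{carries} $(u,T)$ to $(m_Yu/m_1,\,T\circ m_Y^{-1})$. Binary quadratic forms are written $[a,b,c]$.

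Let $\cS_f$ be the space of square-integrable automorphic forms on $\Sp_6$ with parameter $\psi_f$. Let $\iota$ be conjugation by $\diag(1_n,-1_n)$. It exchanges $(u,T)$ and $(u,-T)$.

\begin{lem}\label{arthur}
The space $\cS_f$ consists of cusp forms. Apart from holomorphic and anti-holomorphic discrete series, it has at most two irreducible summands, and these are exchanged by $\iota$.
\end{lem}
\begin{proof}
By \cite[Theorem 1.5.2]{A} and \cite{AMR}, $\cS_f$ is a multiplicity free sum of members of an Adams-Johnson packet. The six members have Levi subgroups $U(p_1,q_1)\times U(p_2,q_2)$ with $p_i+q_i=i$. Arthur's character is non-trivial, because $\varepsilon(\frac12,\pi\times\Sym^2\pi)=-1$ (cf.\ \cite[Appendix A]{KY}). This excludes the two members with a factor $U(1,1)$, which form the associated $L$-packet. The other four are discrete series. They are the holomorphic one, the anti-holomorphic one, and a pair exchanged by $\iota$. Cuspidality follows from \cite{Wa}.
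\end{proof}

\subsection{Jacobi forms}
The form $h$ corresponds to a skew-holomorphic Jacobi cusp form of weight $k+1$ and index one, with coefficients $c(r^2-4n)$. This generates an irreducible module $\cJ_f$. By Waldspurger's description of the cuspidal spectrum of $\widetilde{\SL}_2$ (see \cite{Wal,BS}), $\cJ_f$ contains every automorphic Jacobi form of level one and index one which has the Hecke eigenvalues of $h$ at almost all primes.

We fix an abstract copy $\cJ$ of this module with a generator. Let $j_f:\cJ\to\cJ_f$ send the generator to the above form. Then the $(n,r)$-th coefficient of $j_f(\eta)$ is $c(r^2-4n)$ times a universal function. Also $\la j_f\eta,j_f\eta'\ra$ is $\la h,h\ra$ times a universal number.

\section{Residual representations and their Fourier expansions}

Consider the Eisenstein series on $\Sp_4$ induced from $\pi|\cdot|^{s_2}$, and the one on $\Sp_8$ induced from $\pi|\cdot|^{s_1}\otimes\pi|\cdot|^{s_2}$. The factor $L(s_2,\pi)\zeta(2s_2)$ has a pole at $s_2=\frac12$, since $f\in\cH_k$. The factor $L(s_1-s_2,\pi\times\pi)$ has a pole at $s_1-s_2=1$. Only the longest intertwining operator contributes to the residues at $\frac12$ and at $(\frac32,\frac12)$. So the residues realize the global Langlands quotients \cite{MW}.

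Their components at $p$ are the Siegel degenerate principal series $\Ind(\mu_p\circ\det)$. Their archimedean components $I^{(4)}$ and $I^{(8)}$ are universal. We write $\xi\mapsto R^{(4)}(\xi)$ and $\xi\mapsto R(\xi)$ for the level one embeddings, and normalize them as follows. For an integral binary form $T$ of discriminant $D>0$, put
$$A(T)=\sum_{d\mid T}d^{\frac12}\,\tilde c(D/d^2).$$

\begin{lem}\label{sp4}
One can normalize $R^{(4)}$ so that its first Fourier-Jacobi coefficient is $j_f\circ\beta$, with a universal map $\beta\ne0$. Let $T\neq0$ have discriminant $D$. The $T$-th Siegel coefficient vanishes if $D\le0$. If $D>0$, it is
$$D^{-\frac34}A(T)\,R^{(4)}_\infty(mg),$$
where $R^{(4)}_\infty$ is universal and $m\in\GL_2(\R)$ is any element with $T=[1,1,0]\circ m$.
\end{lem}
\begin{proof}
The representation extends to $\mathrm{PGSp}_4$, and its finite components are those of a Saito-Kurokawa lift. We use three standard facts about them.
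\begin{itemize}
\item The Fourier-Jacobi module of index one is the principal series with parameter $\mu_p$ \cite{Ik94}.
\item For non-degenerate $T$, the $T$-th Fourier functional is unique and is invariant under $O(T)$ \cite{Ka}.
\item Its values on the translates of the spherical vector satisfy the Maass relation, as they do for Siegel Eisenstein series \cite[\S6]{EZ}.
\end{itemize}
By the first fact, the first Fourier-Jacobi coefficient lies in the cuspidal representation attached to $h$. Every $T\ne0$ is similar over $\Q$ to some $[1,r,n]$. Hence this coefficient is non-zero, and the forms $T$ with $D\le0$ do not occur. Archimedean Fourier-Jacobi models are unique \cite{LS}, which gives the normalization.

For $T=[1,r,n]$ the formula is now the Fourier expansion of $j_f$, since $c(D)D^{-\frac{k+1}2}=D^{-\frac34}\tilde c(D)$. The other two facts give it for all $T$ and $m$.
\end{proof}

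The constant term $R(\xi)_{U_2}$ lies in the space induced, without normalization, from $\pi|\det|^2\otimes R^{(4)}$. The Langlands quotient $I^{(8)}$ embeds in the archimedean induced space in only one way, up to a scalar. We fix such an embedding. We normalize $R$ so that $R(\xi)_{U_2}$ is obtained from it by means of $f$ and $R^{(4)}$.

\begin{lem}\label{sp8}
Let $R=R(\xi)$.
\begin{enumerate}
\item We have $R_{U_1}=0$. For $u\ne0$, the function $R_u$ is left invariant under the unipotent radical $H_u(\R)$ of the stabilizer of $u$ in $\Sp(V_1^\perp)$.
\item Let $u\in\la e_2,e_3,e_4\ra$ be integral of content $c\ge1$, and let $\widetilde T\neq0$ be integral. Then $R_{u,\widetilde T}=0$ unless $\widetilde T$ descends to a form $T'$ on $\Z^3/\Z c^{-1}u$ of discriminant $D'>0$. In that case
$$R_{u,\widetilde T}(g)=\lambda(c)\,c^{\frac32}\,D'^{-\frac34}A(T')\,|m_1|^{-4}R_\infty(mg).$$
Here $m$ is any element carrying $(u,\widetilde T)$ to a fixed pair, and $R_\infty$ is universal and non-zero for $\xi\ne0$.
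\end{enumerate}
\end{lem}
\begin{proof}
(1) The first claim follows from the cuspidal support. View $\Ind(\mu_p\circ\det)$ as a space of sections over the Lagrangians $\Lambda$. The character $\psi_u$ is trivial on the stabilizer of $\Lambda$ in $U_1$ only if $e_1\notin\Lambda$ and $u$ lies in the image $\Lambda'$ of $\Lambda\cap e_1^\perp$ in $V_1^\perp$. The $U_1$-orbits of these $\Lambda$ are indexed by $\Lambda'$. The group $H_u$ is unipotent and fixes every such $\Lambda'$. So $H_u(\Q_p)$ acts trivially on the twisted Jacquet module. Strong approximation gives the claim.

(2) We may assume $u=ce_2$. By (1), $R_u$ is the $c$-th Whittaker coefficient of $R_{U_2}$ on $\GL_2$. Thus $R_u(g)=\lambda(c)c^{-\frac52}R_{e_2}(\diag(c,1)g)$. Now apply Lemma \ref{sp4}, and note that a scalar $z\in\GL_2(\R)$ acts by $|z|^4$.
\end{proof}

\section{Fourier expansion of Miyawaki lifts}

Let $\pi_\infty^-$ be the anti-holomorphic half of $\pi_\infty$. We realize it in the module generated by $\bar f$. Then $\varphi\in\pi_\infty^-$ has only negative Fourier coefficients, and
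$$\varphi_{-n}(\sigma)=\lambda(n)n^{-\frac12}\varphi_\infty(\diag(n^{\frac12},n^{-\frac12})\sigma)$$
with $\varphi_\infty$ universal. Embed $\Sp_6\times\SL(V_4)$ in $\Sp_8$. For $d=\xi\otimes\varphi\in I^{(8)}\otimes\pi_\infty^-$, define
$$\Phi_f(d)(x)=\int_{\SL_2(\Z)\bs\SL_2(\R)}R(\xi)(x,\sigma)\varphi(\sigma)\,d\sigma,\qquad x\in\Sp_6(\R),$$
and extend linearly. From now on $Y=\la e_2,e_3\ra$, and $\ell(\Phi)=\Phi_{e_2,[1,1,0]}$.

\begin{prop}\label{coef}
The function $\Phi=\Phi_f(d)$ lies in $\cS_f$. The function $\ell_d=\ell(\Phi)$ is universal, and it is non-zero for some $d$. Let $(v,T)$ be integral, and let $D$ be the discriminant of $T$. Then $\Phi_{v,T}=0$ unless $D>0$ and $T(v)>0$. In that case, if $m$ carries $(v,T)$ to $(e_2,[1,1,0])$, then
\begin{gather}
\Phi_{v,T}(x)=T(v)^{-\frac32}D^{-\frac34}\,a(v,T)\,\ell_d(mx),\notag\\
a(v,T)=\sum_{b\ge1}b^{\frac12}\,\lambda(\gcd(v,b))\,\lambda(T(v)/b^2)\,A(T|_{Y_b}).\label{avT}
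\end{gather}
Here $Y_b=Y_\Z+\Z b^{-1}v$, and $b$ runs over the integers for which $T$ is integral on $Y_b$.
\end{prop}
\begin{proof}
We have $\Phi_v=\sum_{v'\in V_4(\Z)}\int R_{v+v'}\,\varphi$. The non-zero $v'$ fall into the orbits of $be_4$ with $b\ge1$. By Lemma \ref{sp8}(1), $t_{be_4}(x)$ and $t_v(x)$ act in the same way on $R_{v+be_4}$.

\emph{Constant terms.} If $v=0$, or if we average over $t_v$, the terms with $v'\ne0$ vanish because $\varphi$ is cuspidal. Hence $\Phi_{U_1}=0$ and $\Phi_{U_2}=\int R_{U_2}\varphi$. Moreover, the average of $\Phi_v$ over $t_v$ is a translate of a Whittaker coefficient of $\Phi_{U_2}$.

The function $\int R^{(4)}(\cdot,\sigma)\varphi(\sigma)d\sigma$ on $\SL(V_3)$ is cuspidal by the same argument, since $R^{(4)}$ has no coefficient of rank one. So $\Phi_{U_3}=0$, and $\Phi_{U_2}$ is $\delta_{P_2}^{1/2}|\det|^{-1/2}$ times a cuspidal function. By \cite[I.2.12]{MW}, $\Phi$ is square-integrable.

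Restriction to the open orbit embeds $\Ind^{\Sp_8}(\mu_p\circ\det)$ in
\begin{equation}\label{open}
\Ind_{P_2}^{\Sp_6}\bigl(\mu_p\circ\det\otimes\,C^\infty(\SL_2(\Q_p))\bigr)
\end{equation}
as a module for $\Sp_6\times\SL_2$ (cf.\ \cite[\S3]{Ik06}). So $\Phi$ has parameter $\psi_f$. It therefore lies in the discrete spectrum, and $\Phi\in\cS_f$. By Lemma \ref{arthur} it is cuspidal. Thus $\Phi_{v,T}=0$ when $T(v)=0$.

\emph{The case $T(v)\ne0$.} Now the term $v'=0$ vanishes. Let $N_4$ be the group of the $t_{e_4}(x)$, and put $\widetilde T_b(y+xe_4)=T(y-xv/b)$. Unfolding gives
$$\Phi_{v,T}(x)=\sum_{b\ge1}\int_{N_4(\R)\bs\SL_2(\R)}R_{v+be_4,\widetilde T_b}(x,\sigma)\,\varphi_{-T(v)/b^2}(\sigma)\,d\sigma .$$
This vanishes unless $T(v)>0$ and $D>0$.

Put $n=T(v)/b^2$ and $\sigma_b=\diag(n^{\frac12},n^{-\frac12})$. We may take $m_1=T(v)^{\frac12}$. Then $(m,\sigma_b)$ carries $(v+be_4,\widetilde T_b)$ to a fixed pair. In Lemma \ref{sp8}(2) we have $c=\gcd(v,b)$, $T'=T|_{Y_b}$ and $D'=Dc^2/b^2$. The substitution $\sigma\mapsto\sigma_b^{-1}\sigma$ contributes a factor $n$. So the $b$-th term is
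$$\lambda(c)c^{\frac32}(Dc^2/b^2)^{-\frac34}A(T')\,T(v)^{-2}\,\lambda(n)n^{\frac12}\int R_\infty(mx,\sigma)\varphi_\infty(\sigma)\,d\sigma .$$
This proves \eqref{avT}, and shows that the last integral is $\ell_d(mx)$.

Finally, translate $\xi$ by an element $y\in V_4(\R)\subset U_1(\R)$. This multiplies the integrand of $\ell_d(1)$ by $e(\pm\la\sigma^{-1}e_4,y\ra)$. By Fourier inversion on $V_4(\R)$, the integral cannot vanish for all $\xi$.
\end{proof}

\section{Fourier-Jacobi coefficients and the norm of Miyawaki lifts}

Let $J=\Sp_6\ltimes H$ be the stabilizer of $e_4$ in $\Sp_8$. Let $R^J$ be the coefficient of index one of $R=R(\xi)$ along $t_{e_4}$. The stabilizer $P^J\subset J$ of $L=\la e_1,e_2\ra$ has radical $U_2L$, with $U_2\subset\Sp_6$ and $L\subset H$. Its Levi factor is the product of $\GL(L)$ and the Jacobi group of $V_3$.

Let $\eta_s$ be an archimedean section, induced without normalization from $\pi_\infty|\det|^{s+3}\otimes\cJ$. Let $\mathcal E(\eta_s)$ be the level one Eisenstein series on $J$ built from $\eta_s$, $f$ and $j_f$.

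A form of index one on $J$ is a convergent sum of products of theta functions and forms on $\widetilde\Sp_6$ \cite{Ik94}, taken along a Hermite basis. The next lemma is understood term by term in this decomposition. The series may be integrated termwise against a cusp form.

\begin{lem}\label{desc}
There is a universal $\eta_s$ such that
$$R^J=\frac{L(3,\Sym^2\pi)}{L(1,\Sym^2\pi)}\ \mathrm{Res}_{s=1}\,\mathcal E(\eta_s).$$
\end{lem}
\begin{proof}
We first show that $R^J$ is orthogonal to cusp forms. Suppose it pairs non-trivially with an irreducible cuspidal representation of $J$. The metaplectic factor of that representation is, at an odd prime, a quotient of a Siegel degenerate principal series. The proof of Lemma \ref{sp8}(1) then expresses its singular Siegel coefficients through constant terms, so they vanish. Theta functions have only coefficients of rank at most one. Hence the Jacobi cusp forms in question have zero constant term along every $J(\Q)$-conjugate of $U_3\subset\Sp_6$.

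On the other hand, $R$ is an iterated residue of a sum over rational Lagrangians $\Lambda$, whose $\Lambda$-term is invariant under the $t_y$ with $y\in\Lambda$. The terms with $e_4\in\Lambda$ do not contribute to $R^J$. For the others, the $t_y$ with $y\in\Lambda\cap e_4^\perp$ generate a conjugate of $U_3$. So the pairing unfolds to zero, a contradiction.

Next we compute the constant terms of $R^J$ from the expansion $\sum_uR_u$ and Lemma \ref{sp8}. Along the stabilizer of $e_1$ only $u\in\Z e_4$ occurs, and these $R_u$ are invariant under $t_{e_4}$. Along the Siegel parabolic only forms $\widetilde T$ of rank one occur. So both constant terms vanish. Along $P^J$ only $u=ce_2+be_4$ occurs. If $b\ne0$, invariance under $t_{e_2}$ forces invariance under $t_{e_4}$, so the term vanishes. The terms with $b=0$ add up to the first Fourier-Jacobi coefficient of the constant term of $R$ along $P_2$. By our normalizations, this is given by a universal section at $s=-1$.

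Thus $R^J$ is square-integrable, with a single cuspidal exponent. By Langlands' theory for covering groups \cite{MW}, it is a residue at $s=1$ of some $\mathcal E(\eta_s')$. The constant term of this residue is $M_\infty(1)\eta'_1$ times
$$\mathrm{Res}_{s=1}\frac{L(s,\pi\times\pi)\,L(2s,\Sym^2\pi)}{L(s+1,\pi\times\pi)\,L(2s+1,\Sym^2\pi)}=\frac{L(1,\Sym^2\pi)}{\zeta(2)L(3,\Sym^2\pi)},$$
where $M_\infty(1)$ is the universal archimedean intertwining operator.

This Gindikin-Karpelevich formula holds on $J$ at every prime, including $2$. Indeed, it reduces to rank one. A short root gives the usual factor. A long root gives $L(0,\chi^2)/L(1,\chi^2)$ for the inducing character $\chi$, because for $n\ge1$ the sum of $e(ax^2/p^n)$ over $a\in(\Z/p^n)^\times$ and $x\in\Z/p^n$ is $p^{3n/2}(1-p^{-1})$ for even $n$ and $0$ for odd $n$.

So the universal section at $s=-1$ lies in the image of $M_\infty(1)$. We take $\eta_1$ to be $\zeta(2)$ times a fixed preimage.
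\end{proof}

\begin{prop}\label{norm}
Put $\mathcal N(f)=\la f,f\ra\la h,h\ra L(\frac32,\Sym^3\pi)L(\frac32,\pi)$. Then
$$\la\Phi_f(d),\Phi_f(d')\ra=\mathcal N(f)\,n(d,d'),$$
where $n(d,d')$ is universal and vanishes if $\ell_{d'}=0$.
\end{prop}
\begin{proof}
Put $\Psi=\Phi_f(d')$ and $Z(s)=\int_{\Sp_6(\Z)\bs\Sp_6(\R)}\mathcal E(\eta_s)(x)\overline{\Psi(x)}\,dx$.

\emph{Step 1: unfolding.} The cosets in $P^J(\Z)\bs J(\Z)$ are represented by $\nu\gamma$, with $\nu\in\Z f_1+\Z f_2\subset H$ and $\gamma\in P_2(\Z)\bs\Sp_6(\Z)$. The term $\nu=0$ gives zero, since $\Psi$ is cuspidal. The other $\GL_2(\Z)$-orbits are those of $\nu=jf_2$ with $j\ge1$. We expand the section in Whittaker coefficients on $\GL(L)$. The stabilizer of $\nu$ lets us take their index $i$ to be positive.

Let $m=\diag(ij,j)\in\GL(L_\R)$. The $(i,j)$-term of the section, as a function of $x$, is
$$\lambda(i)\,i^{-\frac12}(ij^2)^{-s-3}$$
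times the $(1,1)$-term at $mx$. The $(1,1)$-term transforms by $\psi_{e_2}$ under $U_1$. On the Jacobi group $J_1=\SL(V_3)\ltimes H_{e_2}\subset\Sp(V_2\oplus V_3)$ it is a form in $\cJ_f$. So it is paired with the coefficient of index $j^2$ of $\Psi_{ie_2}$ along $t_{e_2}$, averaged over $m^{-1}H_{e_2}(\Z)m$. Call this average $\Psi_{i,j}$.

\emph{Step 2: the function $\Psi_{i,j}$.} On $J_1$, the function $x\mapsto\Psi_{i,j}(m^{-1}x)$ has level one and index one. By the proof of Proposition \ref{coef}, it is built from Fourier-Jacobi coefficients of square index of $R^{(4)}$. So it has the Hecke eigenvalues of $h$ at $p\nmid2ij$, and it lies in $\cJ_f$. Since $c(1)\neq0$, it is determined by its coefficient of discriminant one.

That coefficient is the average over $\mu$ mod $j$ of translates of $\Psi_{ie_2,T_\mu}$, where
$$T_\mu=[\,j^2,\ j(2\mu+1),\ \mu(\mu+1)\,].$$
The form $T_\mu$ is integral on $Y_b$ exactly when $b\mid ij$. Put $j'=j\gcd(i,b)/b$. Then $T_\mu|_{Y_b}$ has discriminant $j'^2$ and content $\gcd(j',\mu(\mu+1))$. The average of $A(T_\mu|_{Y_b})$ is therefore a multiplicative function $\epsilon(j')$. By \eqref{shim},
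$$\sum_n\epsilon(p^n)t^n=C(t)\Bigl(1+2\sum_{n\ge1}\rho^nt^n\Bigr)=\frac{1+\rho t}{P(t)},$$
that is, $\epsilon(p^n)=\lambda_n+\rho\lambda_{n-1}$. We obtain $\Psi_{i,j}(x)=(ij)^{-3}j^{-\frac32}B(i,j)\Psi_{1,1}(mx)$ with
$$B(i,j)=\sum_{b\mid ij}b^{\frac12}\lambda(\gcd(i,b))\,\lambda((ij/b)^2)\,\epsilon(j').$$
Also $\Psi_{1,1}$ is $j_f$ applied to a universal $\cJ$-valued function, which is determined by $\ell_{d'}$. The modulus of $m$ on $U_1H_{e_2}$ is $(ij)^6j^4$. Hence, for large $\mathrm{Re}(s)$,
$$Z(s)=\la h,h\ra\,Z_\infty(s)\sum_{i,j\ge1}\lambda(i)B(i,j)\,i^{-s-\frac12}j^{-2s-\frac12},$$
where $Z_\infty(s)$ is universal and vanishes if $\ell_{d'}=0$.

\emph{Step 3: the Euler factor.} Let $i,j,b$ now denote exponents of $p$. Put $X=p^{-s}$ and $r=i+j-b$, and let $\kappa$ be the partition $(i+j,j)$. In terms of Schur polynomials, the Euler factor is
$$\sum_\kappa\sum_{r=0}^{i+j}s_\kappa(\alpha X,\alpha^{-1}X)\,\rho^r\lambda_{2r}\,\lambda_{\min(i,b)}\bigl(\lambda_{\min(j,r)}+\rho\lambda_{\min(j,r)-1}\bigr).$$
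The Jacobi-Trudi formula gives
$$s_{\kappa/(r)}(\alpha,\alpha^{-1})=\lambda_b\lambda_j-\lambda_{i+j+1}\lambda_{j-r-1}=\lambda_{\min(i,b)}\lambda_{\min(j,r)}.$$
Removing the first column gives $s_{\kappa/(r,1)}(\alpha,\alpha^{-1})=\lambda_{\min(i,b)}\lambda_{\min(j,r)-1}$ for $r\ge1$. Put $u=\rho X$. By the skew Cauchy identity, the Euler factor is
$$L_p(s,\pi\times\pi)\sum_{r\ge0}\lambda_{2r}u^r(\lambda_r+u\lambda_{r-1}).$$
We have $\sum\lambda_{2r}t^r=(1+t)/P'(t)$ with $P'(t)=(1-\alpha^2t)(1-\alpha^{-2}t)$. Inserting $\lambda_r=(\alpha^{r+1}-\alpha^{-r-1})/(\alpha-\alpha^{-1})$, we find that the sum over $r$ is
$$\frac{(1+\alpha u)(1+\alpha^{-1}u)(1-u^2)}{P'(\alpha u)P'(\alpha^{-1}u)}=\frac{L_p(s+\frac12,\Sym^2\pi\times\pi)}{L_p(2s+1,\Sym^2\pi)}.$$
The Euler product has a simple pole at $s=1$, and $Z(s)$ has at most a simple pole. So $Z_\infty$ continues to a function which is regular at $1$. By Lemma \ref{desc},
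\begin{equation}\label{K1}
\int R^J(x)\overline{\Psi(x)}\,dx=\la h,h\ra\,L(\tfrac32,\Sym^2\pi\times\pi)\times(\text{universal}).
\end{equation}

\emph{Step 4.} Put $K(\sigma)=\int R(x,\sigma)\overline{\Psi(x)}dx$. Apply Lemma \ref{sp8}(1) with $e_4$ in place of $e_1$. Since $\Psi$ is cuspidal, it shows that $K$ is cuspidal. By \eqref{open}, $K$ has the Hecke eigenvalues of $f$ on $\SL_2$. So $K$ lies in $\pi$ by \cite{Ra}.

The left side of \eqref{K1} is the first Fourier coefficient $K_1$ at $\sigma=1$. The function $K_1$ is real analytic. Applying \eqref{K1} to all derivatives of $\xi$, we see that $K_1$ is $\la h,h\ra L(\frac32,\Sym^2\pi\times\pi)$ times a universal function. Finally, $\la\Phi_f(d),\Psi\ra=\int K\varphi$ is $\la f,f\ra$ times a universal pairing of $K_1$ with $\varphi_\infty$. Since $\Sym^2\otimes\mathrm{St}=\Sym^3\oplus\mathrm{St}$, the proposition follows.
\end{proof}

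\begin{cor}\label{plus}
Let $\cS_f^+$ be the image of $\Phi_f$. Then $\ell$ is injective on $\cS_f^+$. On its orthogonal complement in $\cS_f$, all coefficients with $D>0$ and $T(v)>0$ vanish.
\end{cor}
\begin{proof}
The first claim follows from Proposition \ref{norm}. Holomorphic and anti-holomorphic modules have no coefficients with $T$ indefinite. So the non-zero module $\cS_f^+$ contains one of the other two summands in Lemma \ref{arthur}, and $\iota\cS_f^+$ contains the remaining one. By Proposition \ref{coef}, $\iota\cS_f^+$ has no coefficients with $T(v)>0$.
\end{proof}

\section{The period over $\SL_2^3$}

Let $S=\SL(V_1)\times\SL(V_2)\times\SL(V_3)$, and put $\mathcal P(\Phi)(x)=\int_{S(\Z)\bs S(\R)}\Phi(\sigma x)\,d\sigma$. For odd $p$, the Euler factor in the next proof is a case of \cite[Theorem 1.1]{PS}. We need $p=2$ as well, so we compute it from \eqref{avT}.

\begin{prop}\label{period}
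Put $\mathcal L(f)=L(1,\Sym^2\pi)L(\frac12,\pi)L(\frac32,\pi)$. Then $\mathcal P(\Phi_f(d))=\mathcal L(f)\,p_d$, where the function $p_d$ is universal, and is non-zero for some $d$.
\end{prop}
\begin{proof}
Let $E(\sigma_1,s)$ be a level one Eisenstein series on $\SL(V_1)$, with the parameter chosen so that its residue at $s=1$ is constant. Unfold $\int\Phi(\sigma x)E(\sigma_1,s)d\sigma$ and expand along $U_1$. By Proposition \ref{coef}, only the vectors with both components in $V_2\oplus V_3$ non-zero contribute. We are left with the coefficients for $v=xe_2+ye_3$ and $T=[0,z,0]$, where now $x,y,z$ denote positive integers.

A diagonal element of $S(\R)$ carries this pair to $(e_2+e_3,[0,1,0])$. It has $m_1^2=xyz$, and its modulus in the Borel subgroup of $S$ is $xyz^3$. So the integral is a universal archimedean integral times
$$\mathcal D(s)=\sum_{x,y,z\ge1}a(xe_2+ye_3,[0,z,0])\,(xy)^{-s-\frac12}z^{-s}.$$
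We claim that
\begin{equation}\label{spin}
\mathcal D(s)=L(s,\pi\times\pi)L(s+\tfrac12,\pi)L(s-\tfrac12,\pi)/\zeta(2s).
\end{equation}
The formula for $\mathcal P$ then follows by taking residues at $s=1$. The archimedean integral is non-zero at $s=1$ for suitable data by \cite[Proposition 12.1]{GG} (see also \cite[\S1.3]{PS}). So some $p_d$ is non-zero.

To prove \eqref{spin}, let $x,y,z,b$ denote exponents of $p$. Put $i=x-b$ and $j=y-b$, and write $i^\pm=\max(\pm i,0)$. Set
$$c=\min(x,y,b),\quad l=z-i^--j^-,\quad g=\min(i^-,j^-),\quad n=i^++j^+ .$$
Then $T|_{Y_b}$ has content $p^l$ and discriminant $p^{2(l+g)}$. The free parameters are $c,l\ge0$ and $i,j\in\Z$, and $b=c+\max(i^-,j^-)$. With $X=p^{-s}$ and $Z=X^2$, the summand is
$$\lambda_c(\rho Z)^c\,(Z/\rho)^g\,Z^{|i^--j^-|}\,\rho^n\,A_{l,g}\cdot\lambda_{l+n}X^{l+n},\qquad A_{l,g}=\sum_{a=0}^l\rho^{-a}\tilde c(p^{2(l+g-a)}).$$

Let $\mathcal F(t)$ be the sum obtained on replacing $\lambda_{l+n}X^{l+n}$ by $t^{l+n}$, and put $t'=Z/t$. The Euler factor is the value of $(t\mathcal F(t)-t'\mathcal F(t'))/(t-t')$ at $t=\alpha X$. Put $u=Z/\rho$, $w=\rho t$ and $Q(t)=P(t)(1-\rho t)(1-t/\rho)$. By \eqref{shim},
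$$G(t,u):=\sum_{l,g}A_{l,g}t^lu^g=\frac{tC(t)-uC(u)}{(1-t/\rho)(t-u)},\qquad G(t,0)=\frac{(1-w)^2}{Q(t)}.$$
We split the sum according to how many of $i,j$ are positive:
\begin{align*}
P(\rho Z)\mathcal F(t)&=\frac{1+Z}{1-Z}\,G(t,u)+\Bigl(\frac{2w}{(1-Z)(1-w)}+\frac{w^2}{(1-w)^2}\Bigr)G(t,0)\\
&=\frac{w(1-wZ)}{(w-Z)\,Q(t)}-\frac{1+Z}{1-Z}\cdot\frac{uC(u)}{(1-t/\rho)(t-u)} .
\end{align*}
The first line shows that there is no pole at $t=u$. For generic $\alpha$ and $Z$, consider the rational function
$$\Delta(t)=t\mathcal F(t)-t'\mathcal F(t')-\frac{(t-t')(1-Z)}{Q(t)Q(t')}.$$
It satisfies $\Delta(t')=-\Delta(t)$, and it vanishes at $0$, $\infty$ and $\pm\sqrt Z$. It is regular at $t=\alpha^{\pm1}$ and $t=\rho^{-1}$, because at these points
$$\frac{w(1-wZ)}{(w-Z)P(\rho Z)}=\frac{(1-Z/t^2)(1-Z)}{Q(Z/t)} .$$
Indeed, both sides equal $(1-Z/w)^{-1}(1-\rho Z/t)^{-1}$ at $t=\alpha^{\pm1}$, and both equal $P(\rho Z)^{-1}$ at $t=\rho^{-1}$. So $\Delta$ has at most two simple poles, at $\rho$ and $Z/\rho$, and at least four zeros. Hence $\Delta=0$. The Euler factor is thus $(1-X^2)/(Q(\alpha X)Q(\alpha^{-1}X))$, which proves \eqref{spin}.
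\end{proof}

\section{Fourier coefficients of exceptional theta lifts}

\subsection{The minimal representation}
Let $\Theta=\Theta_\phi$ be the level one form in the minimal representation of split $E_7$ with archimedean vector $\phi$. It is universal. We restrict it to $G_2\times\Sp_6$. For cusp forms $F$ and $\Phi$, put
$$\theta_\phi(F)(x)=\int\Theta(g,x)\overline{F(g)}\,dg,\qquad\theta^*_\phi(\Phi)(g)=\int\Theta(g,x)\overline{\Phi(x)}\,dx,$$
with integrals over the arithmetic quotients. Then
\begin{equation}\label{adj}
\la\theta^*_\phi(\Phi),F\ra=\la\theta_\phi(F),\Phi\ra.
\end{equation}
We recall three known properties. For the last two see \cite{GRS,MS,GS,KP}. The invariance statements pass from finite places to the real place by approximation.

(M1) Hecke operators at almost all primes \cite{SW} and infinitesimal characters \cite{HPS,Li} match along $G_2(\C)\subset\mathrm{SO}_7(\C)$.

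(M2) The group $E_7$ has an abelian unipotent radical containing $U_3$, whose Levi factor contains $G_2\times\GL_3$. The non-constant Fourier coefficients $\Theta_\Xi$ along it are indexed by integral hermitian forms $\Xi$ of rank one on $\la e_1,e_2,e_3\ra$, with values in the split octonions. The restriction of $\Xi$ to $U_3$ is the quadratic form $y\mapsto\Xi(y,y)$. The function $\Theta_\Xi$ is left invariant under the real unipotent elements of the Levi factor which fix $\Xi$. If $\Xi$ is primitive and $\phi\neq0$, then $\Theta_\Xi\ne0$. If $\Xi$ and $\Xi'$ are primitive and $m\Xi=\Xi'\circ m_3$ with $(m,m_3)\in G_2(\R)\times\GL_3(\R)$, then
$$\Theta_\Xi(g,x)=|\det m_3|^{-4}\,\Theta_{\Xi'}(mg,m_3x).$$

(M3) The Heisenberg radical of $E_7$ contains $N$ and has the same center. Its characters are indexed by quadruples $\mathbf r=(a,b,c,d)$. Here $a,d\in\Z$, and $b,c$ lie in $\wedge^2\Z^6$, viewed as the cubic Jordan algebra of self-adjoint endomorphisms. The restriction of $\mathbf r$ to $N$ is the cubic form with coefficients $(a,\tr b,\tr c,d)$. Only $\mathbf r$ of rank at most one occur, and these satisfy $b^\#=ac$, $c^\#=db$ and $b\circ c=ad$. The invariance and non-vanishing statements of (M2) hold for $\Theta_{\mathbf r}$ as well.

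\subsection{From $G_2$ to $\Sp_6$}
\begin{lem}\label{cusp}
If $F\in\cQ_f$, then $\theta_\phi(F)\in\cS_f$.
\end{lem}
\begin{proof}
This is the tower argument of \cite{GRS}. By (M1), $\theta_\phi(F)$ is an automorphic form with parameter $\psi_f$. By Jacquet and Shalika, it can have a proper cuspidal support only on $P_2$. So it suffices to show that its constant term along $U_2$ has no Fourier coefficient of index $n\ne0$ on $\SL(V_3)$.

The relevant $\Xi$ have $\Xi(e_3,e_3)=n$. They are determined by $z_i=\Xi(e_i,e_3)$ for $i=1,2$, which span a traceless isotropic space. Put $z=z_1z_2$. If $z=0$, then $\Xi$ is fixed by the radical of the parabolic subgroup of $G_2$ stabilizing this span, or by all of $G_2$ if the span is zero.

Suppose $z\neq0$. Then $z_1z=zz_2=0$. So the radical of the stabilizer of the line $\Q z$ moves $z_1$ and $z_2$ by multiples of $z$. The group $\mathrm{Hom}(\R e_3,L_\R)\subset U_2(\R)$, over which we integrate, realizes all such moves.

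Now group the terms by the parabolic subgroup so obtained. By (M2), each group is invariant under a unipotent radical of $G_2$. So it is orthogonal to the cusp form $F$.
\end{proof}

Let $D$ be $1$ or a positive fundamental discriminant. Choose $T_D=[1,r,n]$ of discriminant $D$, with $T_1=[1,1,0]$. Let $m_D\in\GL_3(\R)$ fix $e_1$ and $e_2$ and satisfy $T_D=T_1\circ m_D$. Then $|\det m_D|=\sqrt D$.

\begin{prop}\label{up}
Assume that $a_{F_0}(1)\ne0$ for some cusp form $F_0$ of weight $k$. Then there is a universal function $\mathcal A_\phi$, non-zero for some $\phi$, such that for all cusp forms $F$ of weight $k$,
$$\theta_\phi(F)_{e_2,T_D}(x)=\overline{a_F(D)}\,D^{-\frac{k+1}2}\mathcal A_\phi(m_Dx).$$
\end{prop}
\begin{proof}
The group $U_1N_Y$ is the product of $U_3$ and the group of the elements $n_\tau:e_i\mapsto e_i+\tau_ie_1$ $(i=2,3)$. On $n_\tau$ our character is $e(\tau_2)$.

The forms $\Xi$ which occur have $\Xi(e_2,e_2)=1$, so they are primitive. They are determined by $z=\Xi(e_1,e_2)$ and $\omega=\Xi(e_2,e_3)$, and $\Xi(e_1,e_3)=z\omega$. The conditions are that $\omega$ has trace $r$ and norm $n$, that $z$ has norm $0$, and that $\tr z=\tr(z\omega)=0$. The element $n_\tau$ fixes $z$ and sends $\omega$ to $\omega+\tau_2z\omega-\tau_3z$.

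If $z$ and $z\omega$ are dependent, then $\Xi$ is fixed by a line of elements $n_\tau$ on which the character is non-trivial. These terms vanish by (M2). Otherwise $z$ and $z\omega$ span a plane with zero multiplication. The group $G_2(\Z)$ is transitive on such planes. So we unfold to one plane $\Omega$, with stabilizer $MN$ and $M=\GL(\Omega)$.

We have $\omega\in\Omega^\perp$. Right multiplication identifies $\Omega^\perp/\Omega$ with $\mathrm{End}(\Omega)$ over $\Z$. The group $N$ acts trivially on $\Omega$ and on $\Omega^\perp/\Omega$. Fix $z$ and the class of $\omega$ modulo $\Omega$. Each $\nu\in N(\R)$ then moves all these $\Xi$ in the same way as one element $n_\tau$, for which
$$\tau_2=\frac{z\wedge(\nu\omega-\omega)}{z\wedge z\omega}.$$
By (M2), the corresponding partial sum, integrated over $\tau$, transforms under $N(\R)$ by $\psi_w$, where
$$w(y)=\pm\frac{(z\wedge y)\,q(y)}{q(z)},\qquad q(y)=y\wedge y\omega\quad(y\in\Omega).$$
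The shape of $w$ is forced by $M$-equivariance. To see that the constant is $\pm1$, let $\omega$ be a diagonal idempotent in Zorn's model. The long root subgroups of $N$ fix it. The two short root elements with parameter $1$ add to it the two basis vectors of $\Omega_\Z$, up to sign.

The partial sum is invariant under $N(\Z)$, so it vanishes unless $w$ is integral. The form $q$ has discriminant $D$, hence is primitive. By Gauss' lemma, $q(z)$ must divide $z$. This forces $q(z)=\pm1$, so $z,z\omega$ is a basis of $\Omega_\Z$. The group $M(\Z)$ acts simply transitively on these data. The resulting form $w=w_D$ is reducible of discriminant $D$, so its ring is $\Z\times\mathcal O_D$. With a representative $\Xi_D$, the coefficient is therefore $\overline{a_F(D)}$ times
$$\mathcal A_{\phi,D}(x)=\int_{N(\R)\bs G_2(\R)}\int_{\R^2}\Theta_{\Xi_D}(g,n_\tau x)\,e(-\tau_2)\,\overline{\W_{w_D}(g)}\,d\tau\,dg .$$

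Put $\mathcal A_\phi=\mathcal A_{\phi,1}$. Choose each $\omega$ in the $M$-stable complement of $\Omega$ in $\Omega^\perp$. Then $m\Xi_D=\Xi_1\circ m_D$ for some $m\in M(\R)$ with $|\det m|=\sqrt D$. Now (M2) gives a factor $D^{-2}$, and \eqref{Wscale} gives $D^{-\frac{k+1}2}$. The changes of variable in $\tau$ and $g$ give $D^{\frac12}$ and $D^{\frac32}$. This proves the formula.

Finally, $\mathcal A_\phi(1)$ is the integral of $\Theta_{\Xi_1}(g,1)\overline{\W_{w_1}(g)}$ over the $G_2(\R)$-orbit of $\Xi_1$. It converges absolutely, by the unfolding for $F_0$. Translating $\phi$ by the abelian radical multiplies the integrand by an arbitrary additive character of $g^{-1}\Xi_1$. The integrand is a product of non-zero real analytic functions. By Fourier inversion, $\mathcal A_\phi\ne0$ for some $\phi$.
\end{proof}

\subsection{From $\Sp_6$ to $G_2$}
\begin{prop}\label{down}
Let $w=(0,1,1,0)$, whose ring is $\Z^3$. The $\psi_w$-coefficient of $\theta^*_\phi(\Phi_f(d))$ is $\mathcal L(f)$ times a universal function. It is non-zero for some $\phi$ and $d$.
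\end{prop}
\begin{proof}
By (M3), the elements $\mathbf r$ above $w$ are the $(0,b,c,0)$ in which $b$ and $c$ are orthogonal primitive idempotents. They correspond to the ordered decompositions of $\Z^6$ into three orthogonal unimodular planes. These form one $\Sp_6(\Z)$-orbit, with stabilizer $S(\Z)$. The function $\Theta_{\mathbf r}$ is invariant under $S(\R)$. By Proposition \ref{period}, the coefficient is
$$\mathcal L(f)\int_{S(\R)\bs\Sp_6(\R)}\Theta_{\mathbf r}(g,x)\,\overline{p_d(x)}\,dx .$$
Choose $d$ with $p_d\ne0$. Translating $\phi$ by the Heisenberg radical and using Fourier inversion as before, we see that this is non-zero for some $\phi$.
\end{proof}

\section{Proof of Theorem \ref{main}}

By \cite[Appendix A]{KY}, $\Pi^G$ is the theta lift of a representation of $\mathrm{PGSp}_6$ whose level one vectors form the part of $\cS_f$ that is neither holomorphic nor anti-holomorphic. Hence
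\begin{equation}\label{inPi}
\theta^*_\phi(\Phi_f(d))\in\Pi^G\quad\text{for all $\phi$ and $d$.}
\end{equation}
The level one vectors of $\Pi^G$ form the irreducible module generated by $F_f$. So Proposition \ref{down} gives $a_{F_f}(1)\ne0$, in agreement with \cite[Corollary 1.6]{KY}. We normalize $a_{F_f}(1)=1$. In particular, Proposition \ref{up} applies.

Choose $\phi$ with $\mathcal A_\phi\ne0$. Replace it by its projection to the highest weight vectors of type $\mathbb V_k$. This does not change $\theta_\phi(F)$ for $F$ of weight $k$, so it does not change $\mathcal A_\phi$.

Fix one $f_0\in\cH_k$. By Lemma \ref{cusp}, the form $\theta_\phi(F_{f_0})$ lies in $\cS_{f_0}$. Write its projection to $\cS^+_{f_0}$ as $\Phi_{f_0}(d)$. Corollary \ref{plus} and Proposition \ref{up} give $\ell_d=\mathcal A_\phi$. In particular $\Phi_{f_0}(d)\ne0$, so $n(d,d)\ne0$. We keep this pair $(\phi,d)$ for all $f$.

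Now let $f\in\cH_k$ be arbitrary. The forms $\theta_\phi(F_f)$ and $\Phi_f(d)$ both lie in $\cS_f$, and both have image $\mathcal A_\phi$ under $\ell$. By Corollary \ref{plus},
\begin{equation}\label{proj}
\text{the projection of $\theta_\phi(F_f)$ to $\cS_f^+$ is $\Phi_f(d)$.}
\end{equation}
Compare the coefficients at $(e_2,T_D)$. By \eqref{avT} we have $a(e_2,T_D)=\tilde c(D)$. So the coefficient of $\Phi_f(d)$ is $c(D)D^{-\frac{k+1}2}\ell_d(m_Dx)$. Since $c(D)$ is real, Proposition \ref{up} gives $a_{F_f}(D)=c(D)$.

Put $F=\theta^*_\phi(\Phi_f(d))$. By (M1) and Lemma \ref{quat}, $F\in\cQ_f$. By \eqref{inPi}, it is a multiple of $F_f$. Proposition \ref{down} then shows that
$$F=\kappa\,\mathcal L(f)\,F_f$$
with a universal constant $\kappa$. By \eqref{adj}, \eqref{proj} and Proposition \ref{norm},
$$\kappa\,\mathcal L(f)\la F_f,F_f\ra=\la F,F_f\ra=\la\Phi_f(d),\Phi_f(d)\ra=n(d,d)\,\mathcal N(f).$$
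The right side is non-zero, so $\kappa\ne0$. Therefore
$$\la F_f,F_f\ra=\frac{n(d,d)}\kappa\cdot\frac{\la f,f\ra}{L(1,\Sym^2\pi)}\cdot\la h,h\ra\,\frac{L(\frac32,\Sym^3\pi)}{L(\frac12,\pi)} .$$
By Rankin's formula, $\la f,f\ra/L(1,\Sym^2\pi)$ depends only on $k$. The resulting constant $C_k$ is positive, because $L(\frac12,\pi)>0$ by \cite{KZ} and $L(\frac32,\Sym^3\pi)>0$ by Deligne's bound. This proves Theorem \ref{main}. \qed

\section{Proof of Corollary \ref{cor}}

For $A=\Z\times\mathcal O_D$ we have $L(s,\pi\otimes\rho_A)=L(s,\pi)L(s,\pi\otimes\chi_D)$. By \cite[Theorem 1]{KZ}, $c(D)^2/\la h,h\ra$ equals $D^{k-\frac12}L(\frac12,\pi\otimes\chi_D)/\la f,f\ra$ times a positive constant depending only on $k$. With Theorem \ref{main}, this proves (1).

By (1), the quotient in (2) is inversely proportional to $L(\frac32,\Sym^3\pi)$. Write $\lambda(p)=2\cos\vartheta_p$. The Euler factor of this value at $p$ lies between $(1+p^{-3/2})^{-4}$ and $(1-p^{-3/2})^{-4}$. The two bounds are attained at $\lambda(p)=-2$ and $\lambda(p)=2$. Their products over all $p$ are $(\zeta(3)/\zeta(\frac32))^4$ and $\zeta(\frac32)^4$.

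It remains to see that both extremes are approached on $\cH_k$. Let $\omega_f$ be the harmonic weight in Petersson's formula. The twisted first moment (see \cite{BF}) states that, for fixed $n$,
$$\sum_f\omega_f\,L(\tfrac12,\pi_f)\,\lambda_f(n)\longrightarrow2n^{-\frac12}\qquad(k\to\infty,\ k\text{ even}).$$
The weights $\frac12\omega_fL(\frac12,\pi_f)$ are non-negative and are supported on $\cH_k$. So for any fixed $p_0$, the weighted distribution of $(\vartheta_p)_{p\le p_0}$ converges to
$$\prod_{p\le p_0}\bigl(1-2p^{-\frac12}\cos\vartheta_p+p^{-1}\bigr)^{-1}d\mu_{\rm ST}(\vartheta_p),$$
where $\mu_{\rm ST}$ is the Sato-Tate measure. This measure has full support. Hence, for all large even $k$, there is a form in $\cH_k$ with $\lambda(p)$ close to $2$ for all $p\le p_0$, and another with $\lambda(p)$ close to $-2$ for all $p\le p_0$. The Euler product over $p>p_0$ tends to $1$ as $p_0\to\infty$, uniformly in $f$. This proves (2). \qed

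\end{document}
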